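\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,bbm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ass}[thm]{Assumption}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\newcommand{\vp}{\varphi}
\newcommand{\eps}{\epsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\one}{\mathbbm{1}}

\title[Solutions to the STFE for mobility exponents $n\in(0,3)$]{Solutions to the stochastic thin-film equation for measure-valued initial values and mobility exponents $n\in(0,3)$}
\author{Claude}
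\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct martingale solutions to the stochastic thin-film equation with Stratonovich noise on the one-dimensional torus, for non-negative measures as initial values and every mobility exponent $n\in(0,3)$. For $n\le 1$ we assume that the mass is positive and that the variance of the noise has no zeros. This extends the known range $n\in(2,3)$ and appears to be the first global existence result for $n<2$ without an interface potential. We also show that for $n<2$ a non-degenerate noise makes the constructed film positive almost everywhere, even if it starts from a Dirac mass. The main tool is a nonlocal interaction functional, which yields uniform integrability of the singular It\^o correction.
\end{abstract}
\maketitle

\section{Introduction}
The stochastic thin-film equation
\begin{equation}\label{STFE}
\partial_t u\,=\,-\partial_x(u^n\partial_x^3u)\,+\,\partial_x(u^{\frac n2}W)
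\end{equation}
was proposed in \cite{DMS,GMR} as a model for the height $u$ of a viscous film under capillary forces and a thermal noise $W$. The mobility exponent $n$ encodes the condition at the substrate: $n=3$ stands for no slip, $n=2$ for Navier slip and $n<2$ for strong slippage. The value $n=1$ also arises in the Hele-Shaw cell.

For spatially colored noise, the existence theory began with \cite{FG}, where $n=2$ and an interface potential keeps the film positive. Without a potential and with Stratonovich noise, the case $n=2$ was solved for non-negative initial values in $H^1$ in \cite{GG,GK22}. For initial values which are positive almost everywhere, the range $n\in[\frac83,4)$ was treated in \cite{DGGG}. Dareiotis, Gess, Gnann and Sauerbrey \cite{DGGS} removed the positivity assumption for $n\in[\frac83,3)$ and allowed for measures as initial values. Sauerbrey \cite{S} extended both results to $n\in(2,3)$. In the same range, energy-dissipating solutions with compactly supported initial values were obtained in \cite{GK24} for a modified Stratonovich correction. For $n<2$, Agresti and Sauerbrey \cite{AS} proved local well-posedness for strictly positive initial values, and global well-posedness if a sufficiently repulsive potential is present. We are not aware of a global existence result for \eqref{STFE} itself with $n<2$, even for smooth and positive initial values. The obstruction met by the energy method is explained in \cite[Section 1]{S}. For a recent overview and a Dirichlet form approach, see \cite{GOS}.

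Without noise, source-type solutions exist precisely for $n\in(0,3)$, see \cite{BPW}, and measure-valued initial values were studied in \cite{DG}. The aim of this article is to cover this whole range in the stochastic setting.

As in \cite{DGGS}, we use the conservation of mass and the $\alpha$-entropy estimates of \cite{BBD}, and no uniform energy estimate. For $n>1$ these suffice, once suitable approximations are available. For $n\le1$ they do not. The It\^o correction is then, to leading order, a multiple of $\partial_x^2u^{n-1}$, or of $\partial_x^2\log u$ if $n=1$, so it has no meaning on a dry region. The same singularity occurs in the Dean--Kawasaki equation, where it is avoided in \cite{FehG} by passing to kinetic solutions. We prove instead that the noise wets the substrate fast enough to make the correction integrable.

\subsection{Main result}
Throughout, $T\in(0,\infty)$ is fixed and $q(r)=r^{n/2}$.
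\begin{ass}\label{A1} The mobility exponent satisfies $n\in(0,3)$.
\end{ass}
The noise is that of \cite{DGGS}. Let $(\beta^{(k)})_{k\in\ZZ}$ be independent Brownian motions on a probability space $(\Omega,\mathfrak A,\PP)$ with a filtration $\mathfrak F$ satisfying the usual conditions. Then $W$ is the time derivative of $\sum_k\sigma_k\beta^{(k)}$. Here $\sigma_k=\lambda_kf_k$ for a real sequence $\Lambda=(\lambda_k)_{k\in\ZZ}$, and $f_k(x)=\cos(2\pi kx)$ for $k\ge0$, $f_k(x)=\sin(2\pi kx)$ for $k<0$. We set
\[
a\,=\,\sum_{k\in\ZZ}\sigma_k^2
\]
and call the noise \emph{non-degenerate} if $a$ has no zeros.
\begin{ass}\label{A2} We have $\sum_k(k\lambda_k)^2<\infty$. If $n\le1$, the noise is non-degenerate.
\end{ass}
In particular, $a\in C^2(\TT)$ and $\sum_k\|\sigma_k\|_{C^1(\TT)}^2<\infty$. The noise is non-degenerate as soon as $\lambda_0\ne0$ or $\lambda_k\lambda_{-k}\neq0$ for some $k$. This includes every non-zero spatially homogeneous noise. We equip the space $\MM(\TT)$ of Radon measures with the sigma-field generated by $C(\TT)$.
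\begin{ass}\label{A3} The initial value $u_0\colon\Omega\to\MM(\TT)$ is $\mathfrak F_0$-measurable and non-negative. If $n\le1$, then $u_0\ne0$ almost surely.
\end{ass}
To write down the It\^o form of the Stratonovich equation, we introduce
\[
P(r)\,=\,\int_1^rq'(\xi)^2\,d\xi\,=\,\begin{cases}\frac{n^2}{4(n-1)}(r^{n-1}-1),&n\ne1,\\ \frac14\log r,&n=1.\end{cases}
\]
For positive $u$, the It\^o correction is the spatial derivative of
\begin{equation}\label{corr}
\tfrac12\sum_{k}\sigma_kq'(u)\partial_x(\sigma_kq(u))\,=\,\tfrac12a\,\partial_xP(u)+\tfrac n8a'u^{n-1}.
\end{equation}
With the weak form of the thin-film operator from \cite{DGG}, the drift tested against $\vp\in C^\infty(\TT)$ is therefore
\begin{equation}\label{drift}
\begin{split}
\mathcal A(u,\vp)\,=\,\int_\TT\Bigl[&\tfrac{n(n-1)}2u^{n-2}u_x^3\vp'+\tfrac{3n}2u^{n-1}u_x^2\vp''+u^nu_x\vp'''\\
&+\tfrac12P(u)(a\vp')'-\tfrac n8u^{n-1}a'\vp'\Bigr]dx.
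\end{split}
\end{equation}
The terms containing $u_x$ are set to zero on $\{u=0\}$.

\begin{defi}\label{def}
A martingale solution to \eqref{STFE} is given by a probability space $(\tilde\Omega,\tilde{\mathfrak A},\tilde\PP)$ with a filtration $\tilde{\mathfrak F}$ satisfying the usual conditions, independent $\tilde{\mathfrak F}$-Brownian motions $(\tilde\beta^{(k)})_{k\in\ZZ}$, and an adapted, vaguely continuous, non-negative $\MM(\TT)$-valued process $\tilde u$ on $[0,T]$ with the following properties. We have $\tilde u\in W^{1,1}(\TT)$ for $\tilde\PP\otimes dt$-almost all $(\tilde\omega,t)$, and almost surely
\begin{equation}\label{integr}
\tilde u^{n-2}\tilde u_x^3,\ \ \tilde u^{n-1}\tilde u_x^2,\ \ \tilde u^n\tilde u_x,\ \ P(\tilde u),\ \ \tilde u^n\ \in\ L^1([0,T]\times\TT).
\end{equation}
Moreover, for all $\vp\in C^\infty(\TT)$ and $t\in[0,T]$, almost surely
\begin{equation}\label{weak}
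\langle\tilde u(t),\vp\rangle\,=\,\langle\tilde u(0),\vp\rangle+\int_0^t\mathcal A(\tilde u,\vp)\,dt'-\sum_{k\in\ZZ}\int_0^t\langle\sigma_kq(\tilde u),\vp'\rangle\,d\tilde\beta^{(k)}.
\end{equation}
\end{defi}
\begin{rem}
For $n>2$ this is equivalent to \cite[Definition 1.4]{DGGS}. Indeed, \eqref{integr} then makes $\tilde u^{n-2}\tilde u_x$ integrable, so that the derivative can be moved back onto $P(\tilde u)$. For $n\le1$ we have $P(0)=-\infty$, which is why $u_0=0$ has to be excluded.
\end{rem}
We call $\alpha$ \emph{admissible} if
\[
\max\{-1,1-n\}<\alpha<\min\{0,2-n\}\quad\text{for }n\in(1,3),\qquad\qquad\alpha=\tfrac12\quad\text{for }n\in(0,1].
\]
The corresponding $\alpha$-entropy dissipation is
\[
D_\alpha(u)\,=\,\bigl\|\partial_xu^{\frac{\alpha+n+1}4}\bigr\|_{L^4(\TT)}^4+\bigl\|\partial_x^2u^{\frac{\alpha+n+1}2}\bigr\|_{L^2(\TT)}^2.
\]
It is set to $\infty$ for a non-negative measure $u$ which is not a function with these derivatives.

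\begin{thm}\label{main}
Let Assumptions \ref{A1}--\ref{A3} hold. Then \eqref{STFE} has a martingale solution $\tilde u$ such that $\tilde u(0)$ and $u_0$ have the same law. With $\tilde M=\langle\tilde u(0),1\rangle$, it has the following properties.
\begin{enumerate}[label=(\roman*)]
\item\label{i1} Almost surely, $\langle\tilde u(t),1\rangle=\tilde M$ for all $t\in[0,T]$.
\item\label{i2} If $n\in(1,3)$, then for every admissible $\alpha$
\[
\tilde\EE\biggl[\int_0^TD_\alpha(\tilde u)\,dt\,\bigg|\,\tilde M\biggr]\,\le\,C(\alpha,n,\Lambda,T)\bigl(\tilde M^{\alpha+1}+\tilde M^{\alpha+n-1}\bigr).
\]
Moreover, almost surely $\tilde u,\,|\tilde u_x|^{1/2}\in L^p([0,T]\times\TT)$ for all $1\le p<\min\{n+5,7\}$.
\item\label{i3} If $n\in(0,1]$, then for every $L\ge1$
\[
\tilde\EE\biggl[\one_{\{1/L\le\tilde M\le L\}}\int_0^T\Bigl(t^{\frac18}D_{\frac12}(\tilde u)+\int_\TT|P(\tilde u)|\log_+\tfrac1{\tilde u}\,dx\Bigr)dt\biggr]\,\le\,C(n,\Lambda,T,L).
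\]
\item\label{i4} If $n\in(1,2)$ and the noise is non-degenerate, then for every $L\ge1$
\[
\tilde\EE\biggl[\one_{\{1/L\le\tilde M\le L\}}\int_0^T\!\!\int_\TT\bigl(\log_+\tfrac1{\tilde u}\bigr)^n\,dx\,dt\biggr]\,\le\,C(n,\Lambda,T,L).
\]
\end{enumerate}
In particular, if $n<2$ and the noise is non-degenerate, then on $\{\tilde M>0\}$ we have $\tilde u>0$ almost everywhere with respect to $\tilde\PP\otimes dt\otimes dx$.
\end{thm}

\subsection{Outline of the proof}
We add a vanishing singular diffusion to \eqref{STFE} and obtain strictly positive solutions. A vanishing repulsion was used for $n=2$ in \cite{GK22}, and this route is suggested in \cite{AS}. From \cite{AS} we also take the idea of bounding the energy production of the approximations by an $\alpha$-entropy dissipation. The noise coefficient $q$ is not regularized.

The new estimate concerns the functional
\[
\Phi(u)\,=\,\int_\TT\int_0^1F\Bigl(\int_x^{x+\ell}u\Bigr)\,d\ell\,dx,\qquad F''(m)=m^{-\max\{n,1\}},
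\]
which is bounded in terms of the mass if $n<2$. Suppose for simplicity that the noise is constant in space. Then its contribution to the drift of $\Phi$ is
\[
-\frac a2\int_\TT\int_0^1F''\Bigl(\int_x^{x+\ell}u\Bigr)\,Q(u(x),u(x+\ell))\,d\ell\,dx,
\]
where
\begin{equation}\label{Q}
Q(r,h)\,=\,(r-h)(P(r)-P(h))-(q(r)-q(h))^2\,=\,\frac12\int_h^r\!\!\int_h^r(q'(\xi)-q'(\xi'))^2\,d\xi\,d\xi'.
\end{equation}
Let $n\le1$ and let $u(x)=h$ be small. Then $Q(r,h)\gtrsim r|P(h)|$ for $r\ge\sqrt h$, so the integral in $\ell$ is essentially $|P(h)|\int dm/m$, where $m$ ranges from $\sqrt h$ to the total mass. This gives control of $|P(h)|\log\frac1h$. The remaining terms in the expansions of $\Phi$ and of the $\alpha$-entropy cost only $|P(h)|$ and a multiple of the dissipation. The extra logarithm thus closes the estimate, and it also makes $P(u)$ uniformly integrable.

The functional $\Phi$ is a nonlinear relative of the interaction functional that goes back to Varadhan and is used for conservation laws in \cite{GP}. A regularizing effect of Stratonovich fluxes on conservation laws was obtained from averaging lemmas in \cite{GS}.

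\subsection{Discussion of the result}
For $n\in(2,3)$, Theorem \ref{main} \ref{i2} is the estimate of \cite[Theorem 1.6 (iv)]{DGGS} and \cite{S}. For $n=2$, measure-valued initial values and noise of regularity $H^1$ appear to be new. Our proof does not use the existence results of \cite{DGGG,S,AS}.

The positivity statement contrasts with the deterministic equation, which has solutions with finite speed of propagation for $n\in(0,2)$, see \cite{B}. Its threshold is natural: for $n=2$ we have $Q=0$, and a spatially constant noise only translates the film.

We do not treat degenerate noise when $n\le1$. The correction \eqref{corr} does not make sense if a region with $a>0$ stays dry, and we do not know whether this can happen when $a$ has zeros. The bound $n<3$ matches the deterministic threshold of \cite{BPW}, but we prove no non-existence result for $n\ge3$. Uniqueness is not addressed.

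\subsection{Notation}
We write $\TT=\mathbb R/\ZZ$, $\log_+=\max\{\log,0\}$ and $\|\cdot\|_p$ for the norm of $L^p(\TT)$. Subscripts $x$ denote derivatives, and integrals without a domain are taken over $\TT$. For admissible $\alpha$ we put
\[
\kappa=\alpha+n-1,\qquad\qquad\nu=\tfrac18\ \text{ if }n\le1,\qquad\nu=0\ \text{ if }n>1.
\]
Thus $\kappa\in(0,1)$ if $n>1$, and $\kappa=n-\frac12\in(-\frac12,\frac12]$ if $n\le1$. Constants denoted by $c$, $C$ or hidden in $\lesssim$ may depend on $\alpha,n,\Lambda,T$ and the number $L$ in \eqref{mass}. Any further dependence is indicated by a subscript. The letter $N$ stands for a martingale starting at $0$, which may change from line to line.

\section{Approximate solutions}
Until the proof of Theorem \ref{main}, we assume that the mass $M=\langle u_0,1\rangle$ satisfies
\begin{equation}\label{mass}
1/L\,\le\,M\,\le\,L
\end{equation}
for a constant $L$. For $\eps\in(0,1)$, let $u_{0,\eps}$ be the convolution of $u_0$ with the periodic heat kernel at time $\eps$. It has mass $M$ and converges vaguely to $u_0$, and $\|u_{0,\eps}\|_{H^1}+\|1/u_{0,\eps}\|_\infty\le C_\eps$. We set $\sigma_{k,\eps}=\one_{\{|k|<1/\eps\}}\sigma_k$ and $a_\eps=\sum_k\sigma_{k,\eps}^2$, so that $a_\eps\to a$ in $C^2(\TT)$. We write $\mathcal C(u)$ for \eqref{corr} with these coefficients.

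If the noise is non-degenerate, we only consider $\eps$ with $a_\eps\ge\frac12\min a$ and define
\[
b\,=\,a_\eps^{1/n}\int a_\eps^{-1/n}dx,\qquad\bar a\,=\,a_\eps b^{-n}.
\]
Then $\int b^{-1}dx=1$ and $\bar a$ is a constant. Uniformly in $\eps$, we have $\bar a\eqsim1$, $b\eqsim1$ and $\|b\|_{C^1}\lesssim1$. Finally, let
\[
R(r)=-r^{-8},\qquad\qquad\varrho=b\ \text{ if }n\le1,\qquad\varrho=1\ \text{ if }n>1.
\]
The approximate problem is
\begin{equation}\label{approx}
du\,=\,\partial_x\bigl(-u^nu_{xxx}+\eps\varrho\,\partial_xR(\varrho u)+\mathcal C(u)\bigr)dt+\sum_k\partial_x(\sigma_{k,\eps}q(u))\,d\beta^{(k)},\qquad u(0)=u_{0,\eps}.
\end{equation}
We omit the index $\eps$ from its solution until Subsection \ref{ss_ui}.

\begin{lemma}\label{local}
There are a process $u$ and a non-decreasing sequence of stopping times $\tau_j\in(0,T]$, indexed by the large integers $j$, such that $u\in C([0,\tau_j];H^1)\cap L^2(0,\tau_j;H^3)$ is a positive solution of \eqref{approx} on $[0,\tau_j]$ with mass $M$. The quantity
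\begin{equation}\label{size}
\|u(t)\|_{H^1}+\|1/u(t)\|_\infty+\int_0^t\|u\|_{H^3}^2\,dt'
\end{equation}
is at most $j$ on $[0,\tau_j]$, and it equals $j$ at $t=\tau_j$ if $\tau_j<T$.
\end{lemma}
\begin{proof}
We use \cite[Theorem 3.3]{AV} for the triple $H^3\subset H^1\subset H^{-1}$, with the parameters $\rho=1$ and $\beta=\frac34$ there. It concerns equations $du+\mathsf A(u)u\,dt=\mathsf F(u)\,dt+\sum_k\mathsf G_k(u)\,d\beta^{(k)}$. Suppose that, for $u,v,w\in H^3$ and with constants depending on a bound for $\|u\|_{H^1}+\|v\|_{H^1}$,
\begin{gather*}
(\mathsf A(u)w,w)_{H^1}\ge c\|w\|_{H^3}^2-C\|w\|_{H^1}^2,\qquad\|\mathsf A(u)w\|_{H^{-1}}\le C\|w\|_{H^3},\\
\|(\mathsf A(u)-\mathsf A(v))w\|_{H^{-1}}\le C\|u-v\|_{H^1}\|w\|_{H^3},\\
\|\mathsf F(u)-\mathsf F(v)\|_{H^{-1}}+\|\mathsf G(u)-\mathsf G(v)\|_{\ell^2(H^1)}\le C(1+\|u\|_{H^2}+\|v\|_{H^2})\|u-v\|_{H^2}.
\end{gather*}
Then every $\mathfrak F_0$-measurable initial value in $H^1$ has a unique maximal solution. If its lifetime is finite, then almost surely its norm in $L^\infty_tH^1\cap L^2_tH^3$ up to that time is infinite.

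Let $\chi_j$ be smooth, positive, constant near $\pm\infty$ and equal to the identity on $[1/j,2j]$. We replace $u$ by $\chi_j(u)$ in all coefficient functions of \eqref{approx}. This gives
\[
\mathsf A(u)w=\partial_x(\chi_j(u)^nw_{xxx}),\qquad\mathsf F(u)=\partial_x(c_1(x,u)u_x+c_2(x,u)),\qquad\mathsf G_k(u)=\partial_x(\sigma_{k,\eps}q(\chi_j(u)))
\]
with smooth functions $c_1,c_2$. The conditions above follow from the chain rule and $H^1\subset L^\infty$. Let $\tau_j$ be the minimum of $T$ and the first time at which \eqref{size} reaches $j$. By the blow-up criterion, $\tau_j$ is smaller than the lifetime. The truncation is inactive on $[0,\tau_j]$, so the solutions for different $j$ are consistent by uniqueness. The mass is conserved because \eqref{approx} is in divergence form.
\end{proof}

On $[0,\tau_j]$, the drift in \eqref{approx} lies in $L^2_tH^{-1}$ and the noise coefficients lie in $L^2_tH^1$. We will apply It\^o's formula to three functionals. Each is $C^2$ on the positive functions in $H^1$, and its $L^2$-gradient lies in $H^1$ when $u\in H^3$. The formula is justified by applying it to a spatial mollification of $u$, which has the same lower bound as $u$, and removing the mollification. By \eqref{size}, the stochastic integrals stopped at $\tau_j$ are martingales.

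\subsection{Application of It\^o's formula to the $\alpha$-entropy}
We set
\[
\mathcal D_\alpha(u)=D_\alpha(u)+\eps\int u^{\alpha-10}u_x^2\,dx,\qquad\Pi(u)=\int\bigl(|P(u)|+\eps u^{-8}\bigr)dx.
\]
Since $u$ takes the value $M$ somewhere, the fundamental theorem of calculus for $u^{(\alpha-8)/2}$ gives
\begin{equation}\label{negsup}
\eps\|u^{\alpha-8}\|_\infty\,\lesssim\,1+\mathcal D_\alpha(u).
\end{equation}

\begin{prop}\label{entropy}
Let $\alpha$ be admissible. If $n>1$, then with a constant independent of $L$
\begin{equation}\label{ent1}
\EE\biggl[\int_0^{\tau_j}\mathcal D_\alpha(u)\,dt\,\bigg|\,\mathfrak F_0\biggr]\,\le\,C(\alpha,n,\Lambda,T)\bigl(M^{\alpha+1}+M^{\kappa}\bigr).
\end{equation}
If $n\le1$, then
\begin{equation}\label{ent2}
\EE\int_0^{\tau_j}t^{\frac18}\mathcal D_{\alpha}(u)\,dt\,\lesssim\,1+\EE\int_0^{\tau_j}\Pi(u)\,dt.
\end{equation}
\end{prop}
\begin{proof}
We expand $\int G(u)\,dx$ for $G(r)=\frac{r^{\alpha+1}}{\alpha(\alpha+1)}$, so that $G''(r)=r^{\alpha-1}$. Let $A=\int u^\kappa u_{xx}^2\,dx$ and $B=\int u^{\kappa-2}u_x^4\,dx$. We have $\int u^{\kappa-1}u_x^2u_{xx}\,dx=\frac{1-\kappa}3B$, and hence $B\le9(1-\kappa)^{-2}A$ by the Cauchy--Schwarz inequality. As in \cite{BBD}, the thin-film operator contributes
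\[
\int u^\kappa u_xu_{xxx}\,dx\,=\,-A-\tfrac{\kappa(1-\kappa)}3B\,\le\,-\min\bigl\{1,\tfrac{1+2\kappa}{1-\kappa}\bigr\}A\,\le\,-cD_\alpha(u).
\]
In the last step we used $\kappa>-\frac12$ and Lemma \ref{app} \ref{a2}. The singular diffusion contributes
\[
-8\eps\int\bigl(\varrho^{-7}u^{\alpha-10}u_x^2+\varrho^{-8}\varrho'u^{\alpha-9}u_x\bigr)dx\,\le\,-c\eps\int u^{\alpha-10}u_x^2\,dx+C\one_{\{n\le1\}}\,\eps\int u^{\alpha-8}dx.
\]
As in \cite{DGGS}, the correction $\mathcal C(u)$ and the quadratic variation cancel up to
\[
\frac12\sum_k\int G''(u)\sigma_{k,\eps}'q(u)\,\partial_x(\sigma_{k,\eps}q(u))\,dx\,=\,\frac12\sum_k\int(\sigma_{k,\eps}')^2u^\kappa\,dx-\frac n8\int a_\eps''\,\Gamma(u)\,dx,
\]
where $\Gamma$ is any primitive of $r^{\kappa-1}$.

If $n>1$, we take $\Gamma(r)=r^\kappa/\kappa$. By Jensen's inequality, the last expression is at most $CM^\kappa$, and $-CM^{\alpha+1}\le\int G(u)\,dx\le0$. This proves \eqref{ent1}.

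If $n\le1$, we take $\Gamma(1)=0$. Since $n-1<\kappa<1$, we have $r^\kappa+|\Gamma(r)|\lesssim1+r+|P(r)|$. Therefore
\[
d\int G(u)\,dx+c\,\mathcal D_\alpha(u)\,dt\,\le\,C(1+\Pi(u))\,dt+dN.
\]
Now $G(r)=\frac43r^{3/2}\ge0$, and Lemma \ref{app} \ref{a1} gives $\int G(u)\,dx\lesssim1+D_\alpha(u)^{\frac1{2n+9}}$. By Young's inequality, for every $\eta>0$,
\[
t^{-\frac78}\int G(u)\,dx\,\le\,\eta\,t^{\frac18}D_\alpha(u)+C_\eta\bigl(t^{-\frac78}+t^{-\frac{14n+64}{16n+64}}\bigr).
\]
The last term is integrable on $(0,T)$ because $n>0$. The product rule for $t^{1/8}\int G(u)\,dx$, which vanishes at $t=0$, now yields \eqref{ent2}.
\end{proof}

\subsection{The interaction functional}
In this subsection $n<2$ and the noise is non-degenerate. We first pass to a coordinate in which the noise has constant variance. The map $s(x)=\int_0^xb^{-1}$ is a diffeomorphism of $\TT$. We regard
\[
z=bu,\qquad\hat\sigma_k=b^{-n/2}\sigma_{k,\eps}
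\]
as functions of $s$. Then $z\,ds=u\,dx$ and $\partial_s=b\,\partial_x$. Inserting $a_\eps=\bar ab^n$ in \eqref{corr}, we find
\begin{equation}\label{scoord}
\mathcal C(u)=\tfrac{\bar a}2\partial_sP(z),\qquad\sigma_{k,\eps}q(u)=\hat\sigma_kq(z),\qquad\sum_k\hat\sigma_k^2=\bar a.
\end{equation}
Let $\theta=\max\{n,1\}$. We take $\delta=0$ if $n\le1$, and $\delta\in(0,1)$ if $n>1$. We define $F$ by $F(0)=0$ and
\[
F'(m)=\log m\ \text{ if }n\le1,\qquad F'(m)=-\tfrac1{n-1}(m+\delta)^{1-n}\ \text{ if }n>1.
\]
For $s\in\TT$ and $\ell\in(0,1]$ we set
\[
m(s,\ell)=\int_s^{s+\ell}z\,ds',\qquad\mu(s,\ell)=F''(m(s,\ell))=(m(s,\ell)+\delta)^{-\theta},\qquad\Delta_\ell f(s)=f(s+\ell)-f(s).
\]
The sign $\iint$ denotes integration over $(s,\ell)\in\TT\times(0,1)$. The interaction functional is
\[
\Phi(u)\,=\,\iint F(m(s,\ell)).
\]
Since $m\le M$ and $\theta<2$, we have $|\Phi(u)|\lesssim1$. Its first variation is expressed through
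\[
\psi(s)\,=\,\int_0^1\bigl[F'(m(s,\ell))-F'(m(s-\ell,\ell))\bigr]d\ell,\qquad\bar\psi(x)=\frac{\psi(s(x))}{b(x)}.
\]
If $z\in C^1(\TT)$ is positive, then $m\ge\ell\min z$, and dominated convergence shows that $\psi\in C^1(\TT)$ with
\begin{equation}\label{psi'}
\psi'(s)\,=\,\int_0^1\bigl[\mu(s,\ell)(z(s+\ell)-z(s))-\mu(s-\ell,\ell)(z(s)-z(s-\ell))\bigr]d\ell.
\end{equation}

\begin{lemma}\label{identity}
On $[0,\tau_j]$ we have $d\Phi(u)=(-\mathcal G+\mathcal L+\mathcal I+\mathcal R)\,dt+dN$, where
\begin{align*}
\mathcal G&=\frac{\bar a}2\iint\mu\,Q(z(s),z(s+\ell)),&\mathcal L&=\frac12\iint\mu\,q(z(s))\,q(z(s+\ell))\sum_k(\Delta_\ell\hat\sigma_k)^2,\\
\mathcal I&=\int u^nu_{xxx}\bar\psi\,dx,&\mathcal R&=\eps\int R(\varrho u)\,\partial_x(\varrho\bar\psi)\,dx.
\end{align*}
If $n\le1$, then $\mathcal R=-\eps\iint\mu\,\Delta_\ell z\,\Delta_\ell R(z)\le0$. If $n>1$, then $|\mathcal R|\le C_\delta\,\eps\int(1+u^{-8})\,dx$.
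\end{lemma}
\begin{proof}
Adding $\partial_xf$ to $u$ changes $m(s,\ell)$ by $\Delta_\ell f(s)$, with $f$ regarded as a function of $s$. The first and second derivatives of $\Phi$ in the direction $\partial_xf$ are thus
\[
\iint F'(m)\,\Delta_\ell f=-\int f\psi\,ds=-\int f\bar\psi\,dx\qquad\text{and}\qquad\iint\mu\,(\Delta_\ell f)^2.
\]
The first two fluxes in \eqref{approx} give $\mathcal I$ and $\mathcal R$. For a smooth function $H$ on $(0,\infty)$, we use \eqref{psi'} and shift $s$ by $\ell$ in its second term to get
\begin{equation}\label{sym}
-\int\partial_sH(z)\,\psi\,ds\,=\,\int H(z)\psi'\,ds\,=\,-\iint\mu\,\Delta_\ell z\,\Delta_\ell H(z).
\end{equation}
By \eqref{scoord}, the flux $\mathcal C(u)$ contributes \eqref{sym} with $H=\frac{\bar a}2P$. The quadratic variation contributes $\frac12\iint\mu\sum_k(\Delta_\ell(\hat\sigma_kq(z)))^2$, and $\sum_k\hat\sigma_k^2=\bar a$ implies
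\[
\sum_k\bigl(\Delta_\ell(\hat\sigma_kq(z))\bigr)^2\,=\,\bar a\,(\Delta_\ell q(z))^2+q(z(s))\,q(z(s+\ell))\sum_k(\Delta_\ell\hat\sigma_k)^2.
\]
By \eqref{Q}, these two contributions add up to $-\mathcal G+\mathcal L$. For $n\le1$ we have $\varrho=b$, and the formula for $\mathcal R$ is \eqref{sym} with $H=\eps R$. For $n>1$ we have $\varrho=1$ and $|\psi|+|\psi'|\le C_\delta(1+z)$, which gives the bound on $\mathcal R$.
\end{proof}

We estimate $\mathcal G$, $\mathcal L$ and $\mathcal I$ in turn. By \eqref{Q}, the function $Q$ is symmetric, homogeneous of degree $n$, and positive off the diagonal. As $r\to\infty$, the ratio $Q(r,1)/(rP(r))$ tends to $1$ if $n\le1$ and to $(n-2)^2/n^2$ if $n\in(1,2)$. Hence, by homogeneity,
\begin{equation}\label{Qlow}
Q(r,h)\,\gtrsim\,r\,(P(r)-P(h))\,\gtrsim\,r^n\qquad\text{for }r\ge2h>0.
\end{equation}
For $n\le1$ we define
\[
\mathcal W(u)\,=\,\int\bigl(|P(u)|+\eps u^{-8}\bigr)\log_+\tfrac1u\,dx.
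\]

\begin{lemma}\label{gain}
If $n\le1$, then $\mathcal W(u)\lesssim1+\mathcal G-\mathcal R$. If $n>1$ and $\delta$ is sufficiently small in terms of $L$, then $\int(\log_+\frac1{u+\delta})^n\,dx\lesssim1+\mathcal G$.
\end{lemma}
\begin{proof}
Let $h_0=h_0(L)\le\frac14$ be small and $\delta\le h_0$. Fix $s$ with $h=z(s)\le h_0$, and put $\lambda=\sqrt h+\delta\ge2h$. We have $\partial_\ell m=z(s+\ell)$, $m(s,0)=0$ and $m(s,1)=M$. Therefore
\begin{equation}\label{loggain}
\int_0^1\frac{z(s+\ell)\one_{\{z(s+\ell)\ge\lambda\}}}{m+\delta}\,d\ell\,\ge\,\int_0^1\frac{\partial_\ell m-\lambda}{m+\lambda}\,d\ell\,\ge\,\log\frac{M}\lambda-1\,\ge\,\frac14\log\frac1{h+\delta},
\end{equation}
where the last step holds for small $h_0$ because $\lambda\le2\sqrt{h+\delta}$.

Let $n\le1$ and $r\ge\lambda=\sqrt h$. Then $P(r)-P(h)\ge P(\sqrt h)-P(h)\ge\frac12|P(h)|$. So \eqref{Qlow} gives $Q(r,h)\gtrsim r|P(h)|$, and moreover $(r-h)(R(r)-R(h))\ge\frac14rh^{-8}$. The integrands of $\mathcal G$ and $-\mathcal R$ are non-negative everywhere, so \eqref{loggain} yields
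\[
\mathcal G-\mathcal R\,\gtrsim\,\int_{\{z\le h_0\}}\bigl(|P(z)|+\eps z^{-8}\bigr)\log\tfrac1z\,ds.
\]
If $n>1$, then \eqref{Qlow}, Jensen's inequality in $\ell$ and \eqref{loggain} give $\mathcal G\gtrsim\int_{\{z\le h_0\}}(\log\frac1{z+\delta})^n\,ds$. Both claims follow since $b\eqsim1$.
\end{proof}

\begin{lemma}\label{loss}
We have $\mathcal L\le\frac12\mathcal G+C\bigl(1+\int|P(u)|\,dx\bigr)$.
\end{lemma}
\begin{proof}
Fix $s$ and write $h=z(s)$, $r(\ell)=z(s+\ell)$ and $g=\int_0^1\mu\,Q(h,r)\,d\ell$. Since $\sum_k(\Delta_\ell\hat\sigma_k)^2\lesssim\ell^2$, we have to bound
\[
\int_0^1\ell^2\mu(s,\ell)\,(hr(\ell))^{\frac n2}\,d\ell.
\]
Let $K\ge2$, $\eta\in(0,\frac12)$ and $E=\{\ell\in(0,1):r(\ell)\ge h/K\}$. We distinguish three kinds of $\ell$.

If $r(\ell)\notin[h/K,Kh]$, then $(hr)^{n/2}\le K^{-n/2}\max\{h,r\}^n\lesssim K^{-n/2}Q(h,r)$ by \eqref{Qlow}. These $\ell$ contribute at most $CK^{-n/2}g$. All other $\ell$ lie in $E$ and satisfy $(hr)^{n/2}\le K^{n/2}h^n$.

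If in addition $|E\cap(0,\ell)|>\eta\ell$, then $m(s,\ell)\ge\eta\ell h/K$. As $\theta<2$, these $\ell$ contribute at most $C_{K,\eta}h^{n-\theta}$.

The remaining $\ell$ belong to $E_0=\{\ell\in E:|E\cap(0,\ell)|\le\eta\ell\}$. Letting $\ell$ tend to $\sup E_0$ within $E_0$ shows that $|E_0|\le\eta$. For $\ell\in E_0$, the set $(0,\ell)\setminus E$ has measure at least $\ell/2$. On this set, $Q(h,r)\gtrsim h^n$ by \eqref{Qlow}, and $\mu\ge\mu(s,\ell)$ by monotonicity. Hence $\ell h^n\mu(s,\ell)\lesssim g$, and $E_0$ contributes at most $CK^{n/2}\eta g$.

We choose first $K$ large and then $\eta$ small, and integrate in $s$. The claim follows from $\int g\,ds\eqsim\mathcal G$ and $z^{n-\theta}\lesssim1+|P(u)|$.
\end{proof}

The following bound will be used twice. Let $n\le1$, $\varsigma\in(0,\frac12)$ and $e\in[\frac{n-1}2,1]$. Since $u^e\le u+u^{(n-1)/2}$ and $u^{n-1}\lesssim1+|P(u)|$, Young's inequality gives
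\begin{equation}\label{weights}
t^{-\varsigma}\int u^e\,dx\,\lesssim\,t^{-2\varsigma}+\int|P(u)|\,dx,\qquad t\in(0,T].
\end{equation}
Note that $\kappa=n-\frac12$ lies in the interior of $[\frac{n-1}2,1]$.

\begin{lemma}\label{tfe}
Let $\alpha$ be admissible. If $n>1$, assume also that $\kappa\le\frac{2-n}{2+n}$. There is $\varsigma\in(0,\frac12)$, depending only on $n$, such that for almost all $t\le\tau_j$
\[
|\mathcal I|\,\lesssim\,t^\nu D_\alpha(u)+\int|P(u)|\,dx+t^{-2\varsigma}.
\]
\end{lemma}
\begin{proof}
Let $w=z^{(\kappa+2)/4}$ and
\[
X(s)\,=\,1+\frac1{w(s)}\sup_{0<|\ell|\le1}\frac{|w(s+\ell)-w(s)|}{|\ell|},\qquad Y=u^{\frac{\kappa+2}4}X,\qquad Z=u^{\frac\kappa2}|u_{xx}|.
\]
Then $|u_x|\lesssim uX$. The Hardy--Littlewood maximal inequality and Lemma \ref{app} imply
\begin{equation}\label{YZ}
\int(Y^4+Z^2)\,dx\,\lesssim\,\int u^{\kappa+2}\,dx+D_\alpha(u)\,\lesssim\,1+D_\alpha(u).
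\end{equation}

\emph{Pointwise bounds on $\psi$.} Fix $s$, abbreviate $z=z(s)$ and $X=X(s)$, and let $\ell_0=\frac1{2X}$. For $|\ell|\le\ell_0$ we have $|w(s+\ell)/w(s)-1|\le X|\ell|\le\frac12$. Thus $z(s+\ell)\eqsim z$ and $|z(s+\ell)-z|\lesssim X|\ell|z$ for such $\ell$. Consequently, for all $\ell\in(0,1]$,
\begin{equation}\label{mlow}
z\min\{\ell,\ell_0\}\,\lesssim\,m(s,\ell),\ m(s-\ell,\ell)\,\le\,L.
\end{equation}
We define
\[
\Xi=1+\log X+\log_+\tfrac1z\ \text{ if }n\le1,\qquad\Xi=(X/z)^{n-1}\ \text{ if }n>1.
\]
Since $\min\{\ell,\ell_0\}\ge\ell\ell_0$ and $n<2$, \eqref{mlow} gives $|\psi(s)|\lesssim\Xi$. For the first term of \eqref{psi'}, we obtain
\begin{align*}
\int_0^{\ell_0}\mu\,|z(s+\ell)-z|\,d\ell\,&\lesssim\,Xz^{1-\theta}\int_0^{\ell_0}\ell^{1-\theta}\,d\ell\,\lesssim\,\Xi,\\
\int_{\ell_0}^1\mu\,z(s+\ell)\,d\ell\,&=\,F'(M)-F'(m(s,\ell_0))\,\lesssim\,\Xi,\\
\int_{\ell_0}^1\mu\,z\,d\ell\,&\lesssim\,z\,(X/z)^\theta\,\lesssim\,X\Xi.
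\end{align*}
The second term of \eqref{psi'} is the mirror image of the first. Hence $|\psi'|\lesssim X\Xi$, and an integration by parts yields
\begin{equation}\label{Ibound}
|\mathcal I|\,=\,\biggl|\int u_{xx}\bigl(nu^{n-1}u_x\bar\psi+u^n\bar\psi_x\bigr)dx\biggr|\,\lesssim\,\int u^n|u_{xx}|\,X\,\Xi\,dx.
\end{equation}

\emph{The case $n>1$.} By Young's inequality with exponents $2,\frac4n,\frac4{2-n}$, the integrand in \eqref{Ibound} is bounded by a multiple of
\[
u|u_{xx}|X^n\,=\,ZY^nu^{1-\frac\kappa2-\frac{n(\kappa+2)}4}\,\le\,Z^2+Y^4+u^{2-\kappa\frac{2+n}{2-n}}.
\]
The last exponent lies in $[1,2)$, so $|\mathcal I|\lesssim1+D_\alpha(u)$ by \eqref{YZ} and Lemma \ref{app} \ref{a1}.

\emph{The case $n\le1$.} Since $\kappa=n-\frac12$, the integrand in \eqref{Ibound} equals $ZYu^{\kappa/4}\Xi$. For $\eta\in(0,\frac15)$ we have $\Xi\lesssim_\eta X^\eta(1+u^{-\eta})\lesssim Y^\eta(1+u^{-2\eta})$. Young's inequality with exponents $2,\frac4{1+\eta},\frac4{1-\eta}$ gives
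\[
ZY^{1+\eta}u^{\frac\kappa4}(1+u^{-2\eta})\,\lesssim\,t^{\frac18}(Z^2+Y^4)+t^{-\varsigma}\bigl(u^{\frac\kappa{1-\eta}}+u^{\frac{\kappa-8\eta}{1-\eta}}\bigr),\qquad\varsigma=\tfrac{3+\eta}{8(1-\eta)}<\tfrac12.
\]
We fix $\eta$ so small that both exponents of $u$ lie in $[\frac{n-1}2,1]$, and conclude by \eqref{YZ} and \eqref{weights}.
\end{proof}

\begin{prop}\label{closed}
If $n\le1$, then
\begin{equation}\label{cl1}
\EE\int_0^{\tau_j}\bigl(t^{\frac18}\mathcal D_{\frac12}(u)+\mathcal W(u)\bigr)dt\,\lesssim\,1.
\end{equation}
If $n\in(1,2)$ and $\delta>0$ is small, then
\begin{equation}\label{cl2}
\EE\int_0^{\tau_j}\!\!\int\bigl(\log_+\tfrac1{u+\delta}\bigr)^n\,dx\,dt\,\le\,C+C_\delta\,\eps\,\EE\int_0^{\tau_j}\!\!\int(1+u^{-8})\,dx\,dt.
\end{equation}
\end{prop}
\begin{proof}
We fix $\alpha$ as in Lemma \ref{tfe}, which is possible since for $n\in(1,2)$ every $\kappa\in(0,n-1)$ is attained. Lemmas \ref{identity}, \ref{loss}, \ref{tfe} and $|\Phi|\lesssim1$ imply
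\[
\EE\int_0^{\tau_j}\bigl(\tfrac12\mathcal G-\mathcal R\bigr)dt\,\le\,C+C\,\EE\int_0^{\tau_j}\Bigl(t^\nu D_\alpha(u)+\int|P(u)|\,dx\Bigr)dt.
\]
If $n>1$, then $|P(u)|\lesssim1+u$, and the right-hand side is bounded by \eqref{ent1}. Lemma \ref{gain} and the bound on $\mathcal R$ give \eqref{cl2}.

If $n\le1$, then Lemma \ref{gain} and \eqref{ent2} give
\[
\EE\int_0^{\tau_j}\bigl(t^{\frac18}\mathcal D_{\frac12}(u)+\mathcal W(u)\bigr)dt\,\lesssim\,1+\EE\int_0^{\tau_j}\Pi(u)\,dt.
\]
All terms are finite by \eqref{size}. Splitting $\TT$ into $\{u<h\}$ and $\{u\ge h\}$ shows that $\Pi(u)\le\mathcal W(u)/\log\frac1h+C_h$ for $h\in(0,1)$. For small $h$, the right-hand side can be absorbed.
\end{proof}

\subsection{Global existence}
We return to general $n\in(0,3)$. In this subsection, all constants may depend on $\eps$.

\begin{prop}\label{global}
Almost surely, $\tau_j=T$ for all large $j$.
\end{prop}
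\begin{proof}
Fix an admissible $\alpha$ and let $y(t)=1+\mathcal D_\alpha(u(t))$. By \eqref{ent1}, \eqref{cl1} and monotone convergence,
\begin{equation}\label{yfin}
\sup_j\int_0^{\tau_j}y\,dt\,<\,\infty\qquad\text{almost surely}.
\end{equation}
The weight $t^{1/8}$ does not matter here, since $y$ is integrable up to the first of the stopping times, which is positive.

Let $\zeta=\varrho^{-n-1}$ and $\phi(r)=\frac{8\eps}{(n+7)(n+8)}r^{-n-7}$, so that $\phi''(r)=\eps r^{-n}R'(r)$. We consider
\[
\mathcal E\,=\,1+\int\Bigl(\tfrac12\zeta u_x^2+\varrho^{-1}\phi(\varrho u)\Bigr)dx,\qquad J\,=\,u^nu_{xxx}-\eps\varrho\,\partial_xR(\varrho u).
\]
Since $u=M$ at some point and $|\partial_xu^{-(n+5)/2}|\lesssim u^{-n-7}+u_x^2$, the number $K=\max\{\|u\|_\infty,\|1/u\|_\infty\}\ge1$ satisfies
\begin{equation}\label{K}
K^2\,\lesssim\,\mathcal E.
\end{equation}
The $L^2$-gradient of $\mathcal E$ is $-(\zeta u_x)_x+\phi'(\varrho u)$. By the choice of $\zeta$ and $\phi$, its spatial derivative is $-\zeta u^{-n}J-2\zeta'u_{xx}-\zeta''u_x$. The drift of $\mathcal E$ is therefore
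\begin{align*}
&-\int(J-\mathcal C(u))\bigl(\zeta u^{-n}J+2\zeta'u_{xx}+\zeta''u_x\bigr)dx\\
&\qquad+\frac12\sum_k\int\Bigl(\zeta\bigl(\partial_x^2(\sigma_{k,\eps}q(u))\bigr)^2+\varrho\,\phi''(\varrho u)\bigl(\partial_x(\sigma_{k,\eps}q(u))\bigr)^2\Bigr)dx.
\end{align*}
The sum is finite and $u^{-n}\mathcal C(u)^2\lesssim u^{n-4}u_x^2+u^{n-2}$. By Young's inequality, the drift is at most
\[
-\frac12\int\zeta u^{-n}J^2\,dx+C\int\Bigl((u^n+u^{n-2})u_{xx}^2+u^{n-4}u_x^4+u^{-11}u_x^2+u^{-9}\Bigr)dx+C\int u^n(1+u_x^2)\,dx.
\]
Each term in the middle integral is one of $u^\kappa u_{xx}^2$, $u^{\kappa-2}u_x^4$, $u^{\alpha-10}u_x^2$, $u^{\alpha-8}$, multiplied by $u^{1-\alpha}$ or $u^{-1-\alpha}$. These factors are at most $K^2$. By \eqref{negsup} and \eqref{K}, the middle integral is at most $Cy\mathcal E$. So is the last integral, because $\|u\|_\infty^n\lesssim y$ by Lemma \ref{app} \ref{a1}. With $H(t)=\exp(-C\int_0^ty\,dt')$ we conclude that on $[0,\tau_j]$
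\[
H(t)\mathcal E(t)+\frac12\int_0^tH\int\zeta u^{-n}J^2\,dx\,dt'\,\le\,\mathcal E(0)+N(t).
\]
Stopped at $\tau_j$, the right-hand side is a non-negative martingale whose mean does not depend on $j$. By Doob's maximal inequality, the left-hand side is almost surely bounded on $\bigcup_j[0,\tau_j]$. By \eqref{yfin} and \eqref{K}, the same holds for $\mathcal E$, $K$ and $\int_0^t\|J\|_2^2\,dt'$, and hence for $\int_0^t\|u_{xxx}\|_2^2\,dt'$. Thus \eqref{size} is almost surely bounded, and the claim follows from Lemma \ref{local}.
\end{proof}

\subsection{Uniform integrability}\label{ss_ui}
We now write $u_\eps$ for the solution of \eqref{approx} on $[0,T]$. By monotone convergence, \eqref{ent1}, \eqref{cl1} and \eqref{cl2} hold with $T$ in place of $\tau_j$. In particular, for admissible $\alpha$,
\begin{equation}\label{Dunif}
\sup_\eps\,\EE\int_0^Tt^\nu\mathcal D_\alpha(u_\eps)\,dt\,<\,\infty.
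\end{equation}

\begin{lemma}\label{ui}
The functions $u_\eps^{n+1}+u_\eps^{n-2}|\partial_xu_\eps|^3+|P(u_\eps)|$ are uniformly integrable on $\Omega\times[0,T]\times\TT$. Moreover, $\eps u_\eps^{-8}\to0$ in $L^1(\Omega\times[0,T]\times\TT)$ as $\eps\searrow0$.
\end{lemma}
\begin{proof}
Fix an admissible $\alpha$ and let $V_\eps=u_\eps^{(\kappa-2)/4}|\partial_xu_\eps|$ and $p=n+1-3\alpha$. Then
\begin{equation}\label{cubic}
u_\eps^{n-2}|\partial_xu_\eps|^3\,=\,V_\eps^3u_\eps^{p/4}.
\end{equation}
For $r\in(1,\frac43)$, Young's inequality bounds the $r$-th power of \eqref{cubic} by
\[
t^\nu V_\eps^4+t^{-\frac{3\nu r}{4-3r}}u_\eps^{\frac{pr}{4-3r}}.
\]
The first term is bounded in $L^1$ by \eqref{Dunif}. We take $r$ close to $1$.

Let $n>1$. By Lemma \ref{app} \ref{a1} and \eqref{Dunif}, $u_\eps$ is bounded in $L^{\alpha+n+5}(\Omega\times[0,T]\times\TT)$. Since $-1<\alpha<0$, both $p$ and $n+1$ lie in $(0,\alpha+n+5)$. Also $|P(u_\eps)|\lesssim1+u_\eps^{n+1}$. Hence the functions in the claim are bounded in $L^r$.

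Let $n\le1$. Then $p=\kappa$, and \eqref{weights} and \eqref{cl1} bound the second term in $L^1$. Moreover,
\[
\int u_\eps^{(n+1)r}\,dx\,\lesssim\,1+\|u_\eps\|_\infty^2\,\lesssim\,1+D_\alpha(u_\eps)^{\frac12}\,\lesssim\,t^{-\frac18}+t^{\frac18}D_\alpha(u_\eps).
\]
So the first two functions in the claim are bounded in $L^r$. For $h\in(0,1)$, \eqref{cl1} bounds the integral of $|P(u_\eps)|$ over $\{u_\eps<h\}$ by $C/\log\frac1h$, while $|P(u_\eps)|\le C_h(1+u_\eps)$ elsewhere. Thus $P(u_\eps)$ is uniformly integrable.

Finally, the integral of $\eps u_\eps^{-8}$ over $\{u_\eps\ge h\}$ is at most $\eps h^{-8}T$. Its integral over $\{u_\eps<h\}$ is at most $C/\log\frac1h$ if $n\le1$, by \eqref{cl1}. It is at most $Ch^{-\alpha}$ if $n>1$, by \eqref{negsup} and \eqref{Dunif}. We let first $\eps$ and then $h$ tend to $0$.
\end{proof}

\section{Limiting procedure}
For $\vp\in C^\infty(\TT)$, let $\mathcal A_\eps(u,\vp)$ be \eqref{drift} with $a_\eps$ in place of $a$ and with the additional term $\eps\int R(\varrho u)(\varrho\vp')'\,dx$. We put $h_{k,\eps}=\langle\sigma_{k,\eps}q(u_\eps),\vp'\rangle$. Testing \eqref{approx} with $\vp$ and integrating by parts, we obtain
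\begin{equation}\label{mart}
S_\eps(t)\,:=\,\langle u_\eps(t)-u_\eps(0),\vp\rangle-\int_0^t\mathcal A_\eps(u_\eps,\vp)\,dt'\,=\,-\sum_k\int_0^th_{k,\eps}\,d\beta^{(k)}.
\end{equation}
We have $u^{n-1}\lesssim1+|P(u)|$ and
\begin{equation}\label{dom}
u^{n-1}u_x^2+u^n|u_x|\,\le\,2\bigl(u^{n+1}+u^{n-2}|u_x|^3\bigr).
\end{equation}
By Lemma \ref{ui}, the integrands of $\mathcal A_\eps(u_\eps,\vp)$ are therefore uniformly integrable along any sequence $\eps\searrow0$. We fix such a sequence.

Next, $\sum_kh_{k,\eps}^2\lesssim_\vp(\int u_\eps^{n/2}\,dx)^2$. This is bounded if $n\le2$, and at most $C(1+\|u_\eps\|_\infty)$ if $n>2$. Lemma \ref{app} \ref{a1}, \eqref{Dunif} and the Burkholder--Davis--Gundy inequality give
\begin{equation}\label{moments}
\EE\int_0^T\Bigl(\sum_kh_{k,\eps}^2\Bigr)^5dt\,\lesssim_\vp\,1,\qquad\EE|S_\eps(t)-S_\eps(t')|^4\,\lesssim_\vp\,|t-t'|^{\frac85}.
\end{equation}

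\subsection{Tightness properties}
Let $\X$ be the set of non-negative measures on $\TT$ with mass in $[1/L,L]$. With the vague topology, it is a compact metrizable space.

\begin{lemma}\label{tight}
The laws of $(u_\eps,(\beta^{(k)})_{k\in\ZZ})$ are tight on $C([0,T];\X)\times C([0,T])^\ZZ$.
\end{lemma}
\begin{proof}
By the Arzel\`a--Ascoli theorem, it suffices to show that $\langle u_\eps,\vp\rangle$ is tight on $C([0,T])$ for each $\vp$ in a countable family of smooth functions that is dense in $C(\TT)$. The martingales $S_\eps$ are tight by \eqref{moments} and Kolmogorov's criterion. For $f_\eps=|\mathcal A_\eps(u_\eps,\vp)|$ and $K,\eta>0$, we have
\[
\EE\sup_{0\le t-t'\le\eta}\int_{t'}^tf_\eps\,\le\,K\eta+\EE\int_0^Tf_\eps\one_{\{f_\eps>K\}}\,dt.
\]
By uniform integrability, the left-hand side tends to $0$ as $\eta\searrow0$, uniformly in $\eps$. So the drift terms in \eqref{mart} are tight as well.
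\end{proof}

We apply the theorems of Prokhorov and Skorokhod. Along a subsequence, we obtain random variables $(\tilde u_\eps,(\tilde\beta^{(k)}_\eps)_k)$ on a complete probability space $(\tilde\Omega,\tilde{\mathfrak A},\tilde\PP)$, which have the laws from Lemma \ref{tight} and converge almost surely to some $(\tilde u,(\tilde\beta^{(k)})_k)$. By Lemma \ref{app} \ref{a3}, $D_\alpha$ is a Borel function on $\X$, and the inclusion of $\{D_\alpha<\infty\}$ into $W^{1,4}(\TT)$ is a Borel map. Hence the bounds on $D_\alpha$ and $\mathcal W$, as well as \eqref{cl2}, Lemma \ref{ui} and \eqref{moments}, carry over to $\tilde u_\eps$. We let $\tilde{\mathfrak F}$ be the usual augmentation of the filtration generated by $\tilde u$ and $(\tilde\beta^{(k)})_k$.

\subsection{Convergence to a solution and a-priori estimates}
The next lemma upgrades vague convergence by an argument in the spirit of \cite{RS}.

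\begin{lemma}\label{strong}
For admissible $\alpha$ we have $\tilde\EE\int_0^Tt^\nu D_\alpha(\tilde u)\,dt<\infty$. Moreover, $\|\tilde u_\eps-\tilde u\|_{W^{1,4}(\TT)}\to0$ in measure on $\tilde\Omega\times[0,T]$.
\end{lemma}
\begin{proof}
The first claim follows from \eqref{Dunif}, the lower semicontinuity of $D_\alpha$ and Fatou's lemma. For $K,t_0>0$, the set where $\max\{D_\alpha(\tilde u_\eps),D_\alpha(\tilde u)\}>K$ thus has $\tilde\PP\otimes dt$-measure at most $t_0+Ct_0^{-\nu}/K$. By Lemma \ref{app} \ref{a3}, the inclusion of the compact set $\{D_\alpha\le K\}\subset\X$ into $W^{1,4}(\TT)$ is uniformly continuous. Since $\tilde u_\eps(t)\to\tilde u(t)$ in $\X$ for all $t$ almost surely, the second claim follows.
\end{proof}

\begin{lemma}\label{apriori}
The process $\tilde u$ satisfies Theorem \ref{main} \ref{i1}--\ref{i4}.
\end{lemma}
\begin{proof}
Conservation of mass passes to the vague limit, and the masses $\tilde M_\eps$ of $\tilde u_\eps$ converge to $\tilde M$. Let $n>1$ and let $\chi\ge0$ be continuous. By \eqref{ent1}, lower semicontinuity and Fatou's lemma,
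\[
\tilde\EE\biggl[\chi(\tilde M)\int_0^TD_\alpha(\tilde u)\,dt\biggr]\,\le\,C(\alpha,n,\Lambda,T)\,\tilde\EE\bigl[\chi(\tilde M)(\tilde M^{\alpha+1}+\tilde M^\kappa)\bigr].
\]
This is the estimate in \ref{i2}. For $p=\kappa+6$, Lemma \ref{app} \ref{a1} gives $\|\tilde u\|_p^p\lesssim1+D_\alpha(\tilde u)$. The chain rule and Young's inequality give $|\tilde u_x|^{p/2}\lesssim|\partial_x\tilde u^{(\kappa+2)/4}|^4+\tilde u^p$. As $\alpha$ increases within the admissible range, $p$ tends to $\min\{n+5,7\}$, which proves \ref{i2}.

By Lemma \ref{strong}, $\tilde u_\eps\to\tilde u$ almost everywhere on $\tilde\Omega\times[0,T]\times\TT$ along a subsequence. So \ref{i3} follows from \eqref{cl1} and Fatou's lemma. For \ref{i4}, we let $\eps\searrow0$ in \eqref{cl2}, where the last term vanishes by Lemma \ref{ui}, and afterwards $\delta\searrow0$.
\end{proof}

\begin{lemma}\label{solution}
The process $\tilde u$ is a martingale solution, and $\tilde u(0)$ has the law of $u_0$.
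\end{lemma}
\begin{proof}
The law of $\tilde u(0)$ is identified by the vague convergence $u_{0,\eps}\to u_0$.

\emph{Convergence of the drift.} By Lemma \ref{strong}, $\tilde u_\eps$ and $\partial_x\tilde u_\eps$ converge in measure on $\tilde\Omega\times[0,T]\times\TT$. Hence the nonlinearities in \eqref{drift} converge in measure on $\{\tilde u>0\}$. If $n\le1$, this set has full measure by Lemma \ref{apriori}. If $n>1$, then $P(u)$ and $u^{n-1}$ are continuous at $u=0$. In \eqref{cubic} we then have $p>0$, and $V_\eps$ is bounded in $L^4$. Together with \eqref{dom}, this shows that the three terms containing $\partial_x\tilde u_\eps$ tend to $0$ in measure on $\{\tilde u=0\}$. By Lemma \ref{ui} and Vitali's theorem, \eqref{integr} holds and
\[
\mathcal A_\eps(\tilde u_\eps,\vp)\,\to\,\mathcal A(\tilde u,\vp)\qquad\text{in }L^1(\tilde\Omega\times[0,T]).
\]

\emph{Identification of the martingale.} Let $\tilde S_\eps$ and $\tilde h_{k,\eps}$ be defined by the same expressions in $\tilde u_\eps$ as $S_\eps$ and $h_{k,\eps}$ in $u_\eps$. We set
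\[
\tilde S(t)=\langle\tilde u(t)-\tilde u(0),\vp\rangle-\int_0^t\mathcal A(\tilde u,\vp)\,dt',\qquad\tilde h_k=\langle\sigma_kq(\tilde u),\vp'\rangle.
\]
Then $\tilde S_\eps(t)\to\tilde S(t)$ in probability, and hence in $L^3(\tilde\Omega)$ by \eqref{moments}. Likewise, Lemma \ref{strong} and \eqref{moments} give $(\tilde h_{k,\eps})_k\to(\tilde h_k)_k$ in $L^4(\tilde\Omega\times[0,T];\ell^2)$. By \eqref{mart} and the equality of laws, each of the processes
\[
\tilde S_\eps,\qquad\tilde S_\eps^2-\sum_k\int_0^\cdot\tilde h_{k,\eps}^2\,dt,\qquad\tilde S_\eps\tilde\beta^{(k)}_\eps+\int_0^\cdot\tilde h_{k,\eps}\,dt,\qquad\tilde\beta^{(k)}_\eps,\qquad\tilde\beta^{(k)}_\eps\tilde\beta^{(l)}_\eps-\one_{\{k=l\}}t
\]
has increments over $[t',t]$ which are orthogonal to every bounded continuous function of $(\tilde u_\eps,(\tilde\beta^{(k)}_\eps)_k)|_{[0,t']}$. These processes converge in $L^1(\tilde\Omega)$ at each time. Their limits are continuous and adapted, and are therefore $\tilde{\mathfrak F}$-martingales.

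By L\'evy's theorem, the $\tilde\beta^{(k)}$ are independent $\tilde{\mathfrak F}$-Brownian motions. Moreover, the martingale $\tilde S+\sum_k\int_0^\cdot\tilde h_k\,d\tilde\beta^{(k)}$ has zero quadratic variation, compare \cite[Proposition A.1]{H}. It thus vanishes, which is \eqref{weak}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Under \eqref{mass}, the theorem follows from Lemmas \ref{apriori} and \ref{solution}. In general, we partition $\Omega$ into the $\mathfrak F_0$-measurable sets $\{M=0\}$ and $\{2^i\le M<2^{i+1}\}$, $i\in\ZZ$, and discard those of probability zero. The first set only occurs for $n>1$, and then $\tilde u=0$ is a solution on it. On each other set we apply the construction with the conditional probability and $L=2^{|i|+1}$.

We take the disjoint union of the resulting stochastic bases and weight them with the probabilities of the sets. The pieces are measurable at time $0$, so the glued processes form a martingale solution, and its initial law is that of $u_0$. The estimate in \ref{i2} is preserved, because its constant does not depend on $L$ and the piece is determined by $\tilde M$. The estimates in \ref{i3} and \ref{i4} involve only finitely many pieces.
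\end{proof}

\appendix
\section{Properties of the $\alpha$-entropy dissipation}

\begin{lemma}\label{app}
Let $\alpha$ be admissible and $\kappa=\alpha+n-1$. The constants in \ref{a1} and \ref{a2} depend only on $\kappa$.
\begin{enumerate}[label=(\roman*)]
\item\label{a1} If $u\ge0$ and $D_\alpha(u)<\infty$, then $\|u\|_\infty^{\kappa+5}\lesssim\|u\|_1^3D_\alpha(u)+\|u\|_1^{\kappa+5}$.
\item\label{a2} If $u\in H^2(\TT)$ is positive, then $D_\alpha(u)\eqsim\int(u^\kappa u_{xx}^2+u^{\kappa-2}u_x^4)\,dx$.
\item\label{a3} For every $K$, the set $\{u\in\X:D_\alpha(u)\le K\}$ is compact in $W^{1,4}(\TT)$. In particular, the vague and the $W^{1,4}$-topology agree on it, and $D_\alpha$ is lower semicontinuous on $\X$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\gamma=\frac{\kappa+2}4\in(0,1)$ and $w=u^\gamma$.

For \ref{a1}, note that $|w(x)-w(y)|\le|x-y|^{3/4}D_\alpha(u)^{1/4}$. Hence $w\ge\frac12\|w\|_\infty$ on an interval of length $\min\{1,(\frac12\|w\|_\infty)^{4/3}D_\alpha(u)^{-1/3}\}$. This gives
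\[
\|u\|_1\,\gtrsim\,\|u\|_\infty\min\bigl\{1,\|u\|_\infty^{\frac{\kappa+2}3}D_\alpha(u)^{-\frac13}\bigr\},
\]
which implies the claim.

Part \ref{a2} follows from $w_x=\gamma u^{(\kappa-2)/4}u_x$ and $(w^2)_{xx}=2\gamma u^{\kappa/2}u_{xx}+\gamma\kappa u^{(\kappa-2)/2}u_x^2$.

For \ref{a3}, let $(u_i)$ be a sequence in the set and $w_i=u_i^\gamma$. By \ref{a1}, $w_i$ is bounded in $W^{1,4}$ and $w_i^2$ is bounded in $H^2$. Along a subsequence, $w_i\to w$ uniformly and weakly in $W^{1,4}$, and $w_i^2\to w^2$ in $C^1$ and weakly in $H^2$. So $u_i\to u=w^{1/\gamma}$ uniformly, and $D_\alpha(u)\le K$. We have $\partial_xu_i=\gamma^{-1}w_i^{1/\gamma-1}\partial_xw_i$. For $\eta>0$, this converges uniformly to $u_x$ on $\{w\ge\eta\}$, because there $\partial_xw_i=\partial_x(w_i^2)/(2w_i)$ for large $i$. On $\{w<\eta\}$, the $L^4$-norms of $\partial_xu_i$ and $u_x$ are eventually at most $C\eta^{1/\gamma-1}K^{1/4}$. Letting $\eta\searrow0$ shows that $u_i\to u$ in $W^{1,4}(\TT)$.
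\end{proof}

\end{document}
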